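\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\smallskip\noindent{\bf Proof.} }

\title{Global regularity for the three-dimensional\\ coupled Stokes and Q-tensor system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this paper we study the regularity, in three space dimensions, of the Beris--Edwards model \cite{BE} of a nematic liquid crystal. The orientational order is described by a traceless symmetric matrix $Q$. This matrix diffuses, it is carried and rotated by an incompressible flow, and it drives the flow through an elastic stress. Paicu and Zarnescu \cite{PZ1,PZ2} constructed global weak solutions and proved that regular data remain regular in dimension two.

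In dimension three the energy is supercritical. Moreover the co-rotational system (the case $\xi=0$ below) contains the Navier--Stokes equations, as one sees by taking $Q=0$. Nematics, however, flow at very low Reynolds numbers, and their inertia is usually neglected. Neglecting it does not change the scaling, and it isolates the question proper to liquid crystals: can the elastic stress, through the flow that it generates, create a singularity?

\smallskip
Our main result, Theorem~\ref{th:main}, says that for the co-rotational system without inertia this does not happen, {\it however large the gradient of the initial data}, provided that
$$\nu\Gamma>\tfrac34\,M^2 .$$
Here $\nu$ is the viscosity, $\Gamma$ is the rotational diffusion constant, and $M$ is the bound on $|Q|$ given by the maximum principle. For tensors with eigenvalues in the physical range it is enough that $\nu\Gamma>\frac12$. In terms of Leslie's viscosities the condition reads $\gamma_1<2\alpha_4$, which is true of the standard nematics (Remark~\ref{rem:phys}).

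In the first part of the paper we classify the Type I singularities of the co-rotational system, with or without inertia and with no condition on the coefficients. Without inertia there are none. With inertia the nematic order must melt, and the blow-up limit is a singular solution of the Navier--Stokes equations (Theorem~\ref{th:typeI}). In the second part we show that the condition above forces the Type I bound. Finally we pass to the full system, with small inertia and small $\xi$ (Theorem~\ref{th:full}). We do not know whether the condition on $\nu\Gamma$ is necessary, and we do not treat large $\xi$.

\smallskip
The central point is a scale-invariant apriori estimate. If it fails, the flow is much faster than the diffusion at some scale. Rescaling by the turnover time of the flow, we find a limit in which $Q$ oscillates infinitely fast and only its Ericksen stress $\Sigma\ge0$ survives. The terms with the most derivatives, which make the system quasilinear, disappear in this limit. The diffusion becomes a quadratic damping of $\tr\Sigma$. An explicit weighted inequality for the Stokes system then gives a monotonicity formula along particle paths, and this shows that the limit is trivial.

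\smallskip
The two-dimensional theory was extended to arbitrary $\xi$, on the torus, in \cite{CRWX}. In dimension three, local strong solutions are constructed in \cite{ADL}. Global ones are known for small data \cite{MS,Xiao}, and for a viscosity that is large in terms of Sobolev norms of the data \cite{HD}. Yang \cite{Yang} obtains local solutions for data small in $L^\infty\times BMO^{-1}$. For large data one has continuation criteria \cite{Dai} and the partial regularity theorem of Du, Hu and Wang \cite{DHW}. We are not aware of an earlier three-dimensional result for this model that gives global regularity for arbitrary gradients in a fixed, explicit range of coefficients.

Several of our tools are borrowed. The use of $|Q|^2$ and a Green function to find good scales comes from harmonic maps \cite{GH}. Lemma~\ref{lem:persist} is an $\varepsilon$-regularity statement in the manner of \cite{CKN,DHW}. Blow-up limits of Type I singularities are studied for Navier--Stokes in \cite{KNSS,AB}, and estimates with power weights and explicit constants go back to Koshelev \cite{Ko}.

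\smallskip
Let $D$ and $\Omega$ be the symmetric and antisymmetric parts of $\nabla u$, let $\tilde Q=Q+\frac13Id$, and set
$$S(\nabla u,Q)=(\xi D+\Omega)\tilde Q+\tilde Q(\xi D-\Omega)-2\xi\tilde Q\tr(Q\nabla u),$$
$$H=L\Delta Q+F,\qquad F=-aQ+b\big[Q^2-\tfrac13\tr(Q^2)Id\big]-cQ\tr(Q^2).$$
On the torus $\T^3=\R^3/\mathbb{Z}^3$ we consider
\begin{equation}\label{system}
\left\{\begin{array}{l}
(\partial_t+u\cdot\nabla)Q-S(\nabla u,Q)=\Gamma H,\\[2pt]
\rho(\partial_t+u\cdot\nabla)u+\nabla p=\nu\Delta u+\dv\sigma,\qquad \dv u=0,\\[2pt]
\sigma=-L\Sigma+QH-HQ-\xi\big(\tilde QH+H\tilde Q-2\tilde Q\tr(QH)\big),
\end{array}\right.
\end{equation}
where $\Sigma_{\alpha\beta}=\tr(\partial_\alpha Q\,\partial_\beta Q)$, the constants $\nu,\Gamma,L,c$ are positive, and $\rho\ge0$ is the density. For $\rho=1$ this is the system of \cite{PZ2}. For $\rho=0$ only $Q$ needs an initial value. We denote by $M_*$ the largest nonnegative root of $cx^2-|b|x/\sqrt6+a$, with $M_*=0$ if there is none.

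\smallskip
{\bf Notations and conventions.} We sum over repeated greek indices. We write $A:B=\tr(A^TB)$, $|A|^2=A:A$, $[A,B]=AB-BA$ and $(\nabla u)_{\alpha\beta}=\partial_\beta u_\alpha$. The velocity and the pressure have mean zero. We put
$$e=\tr\Sigma=|\nabla Q|^2,\qquad J_\alpha=[Q,\partial_\alpha Q],\qquad \tau=\partial_\alpha J_\alpha=[Q,\Delta Q].$$
On the torus $|x-y|$ is the periodic distance, and for $f\ge0$
$$\|f\|_*=\sup_{x,\ 0<r\le1}\ \frac1r\int_{B_r(x)}f .$$
The quantity $\|e\|_*$ is critical for the scaling of the equations. We denote by $\mathcal M$ the maximal function. Like the Calder\'on--Zygmund operators, it is bounded on $L^q$, $1<q<\infty$, with the weights $(r^2+|x|^2)^{-\gamma/2}$, $0\le\gamma<3$, uniformly in $r\geq0$ \cite[Ch.~V]{St}.

Replacing $t$ by $\Gamma Lt$ and $u$ by $u/(\Gamma L)$ turns $(\Gamma,L,\nu,\rho,F)$ into $(1,1,\nu\Gamma,\rho\Gamma^2L,F/L)$. {\it Except in the statements of the theorems and in Remark~\ref{rem:phys}, we therefore take $\Gamma=L=1$.} The letters $C$ and $\kappa$ denote positive constants, which may depend on the coefficients and on $M$.

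\section{The energy identities and apriori estimates}

A solution is called {\it regular} on $[0,T]$ if $Q\in C([0,T];H^2)\cap L^2(0,T;H^3)$, $u\in L^2(0,T;H^2)$ and $\rho u\in C([0,T];H^1)$. We set $\|Q\|_{H^2}^2=\|Q\|_{L^2}^2+\|\Delta Q\|_{L^2}^2$ and $y=\|Q\|_{H^2}^2+\rho\|\nabla u\|_{L^2}^2$. The local theory is standard. We recall it because we need uniformity as $\rho\to0$.

\begin{proposition}\label{prop:local}
Data in $H^2\times H^1$ generate a unique maximal regular solution of (\ref{system}). It is smooth for $t>0$ and exists as long as $y$ stays bounded. There is a polynomial $P$ such that
\begin{equation}\label{ode}
y'+\kappa\big(\|Q\|_{H^3}^2+\|u\|_{H^2}^2\big)\le P(y),
\end{equation}
and $\kappa,P$ can be taken independent of $\rho\in[0,1]$ and $\xi\in[-1,1]$.
\end{proposition}

\pf Let $\mathcal T_Qv=S(\nabla v,Q)-v\cdot\nabla Q$. Then $\partial_tQ=\mathcal T_Qu+H$, and the cancellation of \cite{PZ2} says that $(\dv\sigma,v)=(H,\mathcal T_Qv)$ whenever $\dv v=0$. Testing the equations with $\Delta^2Q$ and $-\Delta u$ gives
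\begin{multline}\label{H2}
\frac12\frac d{dt}\big(\|\Delta Q\|_{L^2}^2+\rho\|\nabla u\|_{L^2}^2\big)+\|\nabla\Delta Q\|_{L^2}^2+\nu\|\Delta u\|_{L^2}^2\\
=([\Delta,\mathcal T_Q]u,\Delta Q)-(\nabla F,\nabla\Delta Q)-(F,\mathcal T_Q\Delta u)+\rho(u\cdot\nabla u,\Delta u).
\end{multline}
As $(u\cdot\nabla\Delta Q,\Delta Q)=0$, the first term on the right is at most
\begin{equation}\label{comm}
C\int(1+|Q|)\big(|\nabla^2u||\nabla Q|+|\nabla u||\nabla^2Q|+|\xi||\nabla u||\nabla Q|^2\big)|\nabla^2Q| .
\end{equation}
This is bounded by $P(y)\|u\|_{H^2}(1+\|Q\|_{H^3}^{1/2})$. The last term is bounded by $C\rho\|\nabla u\|_{L^3}^3\le\frac\nu4\|\Delta u\|_{L^2}^2+C\rho y^3$. The other terms, and the time derivative of $\|Q\|_{L^2}^2$, are of lower order. This proves (\ref{ode}), also for the Fourier--Galerkin approximations, and existence follows.

For two solutions, test the equations of the difference with $(1-\Delta)\delta Q$ and $\delta u$. The terms $(\mathcal T_{Q_1}\delta u,\Delta\delta Q)$ cancel. What remains is a Gronwall inequality for $\|\delta Q\|_{H^1}^2+\rho\|\delta u\|_{L^2}^2$, with the integrable coefficient $C(1+\|Q_2\|_{H^3}^2+\|u_2\|_{H^2}^2)$. The same cancellation and Moser's commutator estimates give such an inequality for $\|Q\|_{H^{m+1}}^2+\rho\|u\|_{H^m}^2$, with the dissipation on the left, for every $m\ge2$. (For $\rho=0$ one uses $\|u\|_{H^m}\le C\|Q\|_{H^{m+1}}$.) This gives smoothness. $\Box$

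\medskip
From here to the end of Section~\ref{sec:main} we take $\xi=0$. The system becomes
\begin{equation}\label{corot}
(\partial_t+u\cdot\nabla-\Delta)Q=[\Omega,Q]+F,\qquad \rho(\partial_t+u\cdot\nabla)u=\dv\Pi,\qquad \Pi=\nu\nabla u-p\,Id-\Sigma+\tau .
\end{equation}
If $W$ is antisymmetric, the map $[W,\cdot]$ is skew on symmetric matrices, and $[W,Q]:B=-W:[Q,B]$. Hence
\begin{gather}
(\partial_t+u\cdot\nabla-\Delta)|Q|^2=-2e+2Q:F,\label{modulus}\\
(\partial_t+u\cdot\nabla-\Delta)\Sigma_{\alpha\beta}=-2\partial_{\alpha\gamma}Q:\partial_{\beta\gamma}Q+R_{\alpha\beta}+R_{\beta\alpha},\label{Sigma}
\end{gather}
with $R_{\alpha\beta}=-\partial_\alpha u_\gamma\Sigma_{\gamma\beta}-\partial_\alpha(\Omega:J_\beta)+\Omega:\partial_\alpha J_\beta+\partial_\alpha F:\partial_\beta Q$. Adding half the trace of (\ref{Sigma}) to the momentum equation multiplied by $u$, we get
\begin{equation}\label{local}
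(\partial_t+u\cdot\nabla)\frac{e+\rho|u|^2}2+|\nabla^2Q|^2+\nu|\nabla u|^2=\frac12\Delta e+\dv(\Pi^Tu)-\partial_\alpha(\Omega:J_\alpha)+\nabla F:\nabla Q .
\end{equation}

\begin{proposition}\label{prop:max}
Let $M\ge\max\{\|Q(0)\|_{L^\infty},M_*\}$. Then $|Q|\le M$. If $M>M_*$, then $|Q|\le M'<M$ for $t\ge1$. If $\rho=0$ we have moreover, as long as the solution exists,
\begin{equation}\label{energy}
\|\nabla Q(t)\|_{L^2}^2\le C+\|\nabla Q(0)\|_{L^2}^2,\qquad \int_1^2\|Q\|_{H^2}^2\,dt\le K_0,
\end{equation}
where $C$ and $K_0$ depend on the data only through $M$.
\end{proposition}

\pf Since $|\tr Q^3|\le|Q|^3/\sqrt6$, we have $Q:F\le-|Q|^2(c|Q|^2-|b||Q|/\sqrt6+a)$, which is negative for $|Q|>M_*$. The first two claims follow from (\ref{modulus}) by comparison with an ordinary differential equation (see also \cite{DHW}).

If $\rho=0$, integrating (\ref{local}) shows that $Z=\|\nabla Q\|_{L^2}^2$ satisfies $Z'+\|\Delta Q\|_{L^2}^2\le C$. Also $Z\le M\|\Delta Q\|_{L^2}$. Thus $Z(t)\le C+Z(0)$ and $Z(1)\le C$, and (\ref{energy}) follows. $\Box$

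\medskip
We now localize the energy. Since $\tau$ is antisymmetric, $p=p'+p''$ with $-\Delta p'=\dv\dv\Sigma$ and $-\Delta p''=\rho\dv\dv(u\otimes u)$. For $0<r\le1$ let $\phi=\phi_{x,r}=(r^2+|\cdot-x|^2)^{-1}$ and
$$\E(x,r,t)=r\int(e+\rho|u|^2)\phi,\qquad \mathcal D(x,r,t)=r^3\int\big(|\nabla^2Q|^2+e^2+|\nabla u|^2+\phi|u|^2+|p'|^2\big)\phi .$$
The supremum of $\E$ over $x$ and $r$ is comparable to $\|e+\rho|u|^2\|_*$. For $K\ge1$ and $Kr\le1$ we have
\begin{equation}\label{tail}
\E(x,r,t)\le K\E(x,Kr,t),\qquad r\int_{|\cdot-x|>Kr}(e+\rho|u|^2)\phi_{x,r}\le\frac2K\,\E(x,Kr,t).
\end{equation}

\begin{proposition}\label{prop:weight}
We have $\ r^2\partial_t\E+\kappa\mathcal D\le C(\E+\E^2+\rho\E^3)$.
\end{proposition}

\pf Let $\|\cdot\|$ be the norm of $L^2(\phi)$. Put $N^2=r^{-3}\E$ and $Y^2=\|\nabla^2Q\|^2+\|\nabla u\|^2+N^2$. Note that $|\nabla\phi|\le2\phi^{3/2}\le2\phi/r$. From $\int e^2\phi=-\int Q:\partial_\alpha(e\phi\,\partial_\alpha Q)$ and $|Q|\le M$ we get $\|e\|\le CY$. Hence also $\|\Sigma\|+\|p'\|+\|\tau\|\le CY$. We claim that for every $\delta\in(0,1)$
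\begin{equation}\label{lowu}
\|\phi^{1/2}u\|\le C\delta Y+C_\delta r^{-3/2}(\E^{1/2}+\E).
\end{equation}
For $\rho>0$ this is clear. For $\rho=0$ we solve the Stokes system and write
\begin{equation}\label{split}
u=\mathcal K*\Sigma+u'',\qquad |\mathcal K(z)|\le C|z|^{-2},\qquad \|u''\|\le C\|\nabla Q\|,
\end{equation}
where $u''=(-\nu\Delta)^{-1}\dv\tau$ is a singular integral of $J$. If $|z-z'|\ge\delta\phi(z)^{-1/2}$, then $|z-z'|^{-2}\le C_\delta\phi(z')$. Splitting the convolution at this distance gives
$$|\mathcal K*\Sigma|\le C\delta\phi^{-1/2}\mathcal Me+C_\delta\E/r .$$
Since $\int\phi^2\le C/r$, the claim follows.

Now multiply (\ref{local}) by $\phi$ and integrate by parts:
$$\frac1{2r}\partial_t\E+\|\nabla^2Q\|^2+\nu\|\nabla u\|^2\le CY\big(N+\|\phi^{1/2}u\|\big)+C\int(\rho|u|^2+|p''|)|u|\phi^{3/2}.$$
The last integral is absent if $\rho=0$. Otherwise put $g=\phi^{1/2}u$. We have $\|p''\phi\|_{L^{4/3}}\le C\|g\|_{L^{8/3}}^2$, so the integral is at most
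$$C\|g\|_{L^{8/3}}^2\|g\|_{L^4}\le C\|g\|_{L^2}^{3/2}\|g\|_{H^1}^{3/2}\le C(\E/r)^{3/4}Y^{3/2}.$$
We conclude by (\ref{lowu}), with $\delta$ small, and Young's inequality. $\Box$

\medskip
In particular there is $C_0\ge1$ such that
\begin{equation}\label{growth}
\E(x,r,s)\le\eta/C_0,\quad \eta\le1\qquad\Longrightarrow\qquad \E(x,r,s')\le\eta\quad\text{for }s\le s'\le s+3r^2 .
\end{equation}

\section{Type I singularities}

A regular solution on $[0,T)$ is of {\it Type I} if $\sup_{t<T}\|e+\rho|u|^2\|_*<\infty$, that is, if $\E\le A$ for some constant $A$.

\begin{theorem}\label{th:typeI}
Let $\xi=0$, $\rho\ge0$, and let $\nu,\Gamma,L>0$ be arbitrary. Suppose that a regular solution of (\ref{system}) has a finite maximal time $T$ and is of Type I. Then $\rho>0$. Moreover there are $x_n\in\T^3$, $t_n\to T$ and $R_n\to0$ such that
$$Q(x_n+R_nx,t_n+R_n^2t)\to0,\qquad R_nu(x_n+R_nx,t_n+R_n^2t)\to U\qquad\text{in }L^2_{loc}(\R^3\times(-\infty,0)).$$
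Here $U$ is a suitable weak solution of the unforced Navier--Stokes equations, $r^{-1}\int_{B_r(x)}|U(t)|^2$ is bounded in $(x,r,t)$, and $U$ is unbounded near $(0,0)$.
\end{theorem}

Thus, at any Reynolds number, there is no Type I blow-up while $|Q|$ stays away from zero. The proof needs three lemmas. We write $\mathcal A(x,r,t)=\sup_{t-r^2\le s\le t}\E(x,r,s)$.

\begin{lemma}\label{lem:cont}
There is $\eta_1>0$ such that a regular solution on $[0,T)$ extends beyond $T$ if, for some $r_1>0$, we have $\E(x,r,t)\le\eta_1$ for all $x$, all $r\le r_1$ and all $t\in[T/2,T)$.
\end{lemma}

\pf Let $g=(\nabla^2Q,\sqrt\rho\,\nabla u)$. We have $\|\nabla Q\|_{L^6}^2\le CM\|\nabla^2Q\|_{L^3}$. We also have $\|\nabla u\|_{L^3}\le C\|g\|_{L^3}$, which for $\rho=0$ follows from the Stokes system. Finally $(F,\mathcal T_Q\Delta u)=0$ when $\xi=0$. So (\ref{H2}) and (\ref{comm}) give
$$\frac d{dt}\|g\|_{L^2}^2+\kappa\|\nabla g\|_{L^2}^2\le C\|g\|_{L^3}^3+C\|g\|_{L^2}^2 .$$
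Comparing $g$ with its mollification at scale $h\le r_1$ we find $|g|\le C\eta_1^{1/2}h^{-2}+Ch\mathcal M(\nabla g)$. Optimizing in $h$ at each point, as in \cite{He}, gives $|g|^3\le C\eta_1^{1/2}(\mathcal M\nabla g)^2+C\eta_1^{3/2}r_1^{-6}$. For $\eta_1$ small the cubic term is absorbed, and $y$ stays bounded. $\Box$

\begin{lemma}\label{lem:persist}
There are $\theta,\eta_0\in(0,\frac12)$ such that, for $\eta,r\le\eta_0$ and $r^2\le t$, the inequality $\mathcal A(x,r,t)\le\eta$ implies $\mathcal A(x,\theta r,t)\le\eta$.
\end{lemma}

\pf Let $\theta$ be as chosen below, and suppose the statement fails along sequences $\eta_n,r_n\to0$. Rescale parabolically so that $(x,r,t)=(0,1,0)$; the bulk term becomes $r_n^2F$. Put $G_n=\nabla Q_n/\sqrt{\eta_n}$, $v_n=u_n/\sqrt{\eta_n}$, $W_n=(G_n,\sqrt\rho\,v_n)$ and $\phi=\phi_{0,1}$.

By Proposition~\ref{prop:weight}, $\int_{-1}^0\mathcal D\le C\eta_n$. By (\ref{corot}), $\partial_tW_n$ is bounded in $L^1(-1,0;W^{-1,1}_{loc})$, and $\partial_tQ_n,\nabla Q_n\to0$ in $L^1_{loc}$. Along a subsequence, therefore, $Q_n$ tends to a constant $\bar Q$, $v_n\rightharpoonup v$, and $W_n\to W=(G,\sqrt\rho\,v)$ strongly in $L^2(-1,0;L^2_{loc})$ by the Aubin--Lions lemma. The quadratic terms vanish in the limit. The limit of $p_n'/\sqrt{\eta_n}$ is harmonic and lies in $L^2(\phi)$ for almost every time, so it is zero. Hence on $\R^3\times(-1,0)$
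$$\partial_tG_\alpha=\Delta G_\alpha+[\partial_\alpha\Omega(v),\bar Q],\qquad \rho\,\partial_tv=\nu\Delta v+\dv[\bar Q,\partial_\alpha G_\alpha],$$
with $\|W\|_{L^2(\phi)}\le1$ and $\int_{-1}^0\|(\nabla G,\nabla v)\|_{L^2(\phi)}^2\le C$.

This system has constant coefficients, so we may mollify it in $x$ and apply $\partial^k$, $|k|\ge1$. We have $\|\partial^kv\|_{L^2(\phi)}\le C\|\partial^kW\|_{L^2(\phi)}$, because for $\rho=0$ the field $\partial^kv$ is a singular integral of $\partial^kG$. The cancellation in (\ref{local}) persists, with $J_\alpha=[\bar Q,\partial^kG_\alpha]$, and gives
$$\frac d{dt}\|\partial^kW\|_{L^2(\phi)}^2+\kappa\|\nabla\partial^kW\|_{L^2(\phi)}^2\le C\|\partial^kW\|_{L^2(\phi)}^2 .$$
Using this for $|k|=1,2$ we obtain $|W|\le C_1$ on $B_1\times(-\frac12,0)$, with $C_1$ independent of $\theta$. By the strong convergence and (\ref{tail}),
$$\limsup_n\frac1{\theta^2}\int_{-2\theta^2}^{-\theta^2}\frac{\E_n(0,\theta,s)}{\eta_n}\,ds\le(4\pi C_1^2+2)\theta .$$
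We choose $\theta$ so that the right side is less than $1/C_0$. Then (\ref{growth}) gives $\mathcal A_n(0,\theta,0)\le\eta_n$ for large $n$, a contradiction. $\Box$

\medskip
For the third lemma we use the following Harnack inequality \cite[Theorem 1.1]{AD}; see also \cite{NU}. Let $O'\Subset O$ be balls in $\R^3$ and let $s_0<s_1<s_2\le s_3$. Let $v$ be smooth and divergence free, and let $f>0$ be a smooth solution of $\partial_tf+v\cdot\nabla f=\Delta f$ in $O\times(s_0,s_3]$. Then
\begin{equation}\label{harnack}
\sup_{O'}f(\cdot,s_1)\le C\inf_{O'\times[s_2,s_3]}f,
\end{equation}
where $C$ depends only on the geometry and on the norm of $v$ in $L^2(s_0,s_3;L^6(O))$.

\begin{lemma}\label{lem:green}
Let $\E\le A$ on $[0,T)$ and let $K\ge2$. There are $r_K>0$ and $C_K$ such that for all $x$ and all $t\in[T/2,T)$
$$\sum_{r=2^{-j}\le r_K}\ \frac1{r^3}\int_{t-Kr^2}^{t-r^2/K}\!\!\int_{B_{Kr}(x)}e\ \le\ C_K .$$
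\end{lemma}

\pf Let $\mathcal G(z,s)$, $s<t$, be the fundamental solution with pole $(x,t)$. Thus $f(x,t)=\int\mathcal G(z,s)f(z,s)\,dz$ for every solution of $\partial_tf+u\cdot\nabla f=\Delta f$ on the torus. By (\ref{modulus}),
\begin{equation}\label{potential}
\int_{T/4}^t\int e\,\mathcal G\le\frac{M^2}2+CT .
\end{equation}
Let $r$ be small. By Proposition~\ref{prop:weight} and Sobolev's inequality, the norm of $u$ in $L^2(t-2Kr^2,t;L^6(B_{2Kr}(x)))$ is at most $C(K,A)r^{1/2}$. After scaling, (\ref{harnack}) therefore holds in this cylinder with constants independent of $r$.

Put $s=t-r^2/(2K)$. Let $f$ be the solution whose value at time $s$ is a cut-off function, equal to $1$ on $B_r(x)$ and supported in $B_{2r}(x)$. Extended by $1$ to earlier times, $f$ is a smooth positive solution in $B_r(x)\times(t-r^2,t]$. So $f(x,t)\ge\kappa$, and hence $\sup_{B_{2r}(x)}\mathcal G(\cdot,s)\ge\kappa r^{-3}$.

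Now $\mathcal G$ solves the same equation with time reversed and drift $-u$. A second use of (\ref{harnack}) gives $\mathcal G\ge\kappa r^{-3}$ on $B_{Kr}(x)\times[t-Kr^2,t-r^2/K]$, with $\kappa=\kappa(K,A)$. For dyadic $r$ these sets have bounded overlap, and (\ref{potential}) concludes the proof. $\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{th:typeI}.} By Lemma~\ref{lem:cont} there are $x_n$, $t_n\ge T/2$ and $r_n\to0$ with $\E(x_n,r_n,t_n)>\eta_1$. Necessarily $t_n\to T$. Let $\eta=\min\{\eta_0,\theta\eta_1\}$. Then
$$\mathcal A(x_n,r,t_n)>\eta\qquad\text{for } r_n\le r\le\min\{\eta_0,\sqrt{T/2}\}.$$
Otherwise, iterating Lemma~\ref{lem:persist} and using (\ref{tail}) would give $\E(x_n,r_n,t_n)\le\eta/\theta$.

The number of dyadic radii in $[r_n^{1/2},r_n^{1/4}]$ tends to infinity. By Lemma~\ref{lem:green} and a diagonal argument we can pick one of them, $R_n$, so that the solutions $(Q_n,u_n)$ rescaled as in the theorem satisfy $e_n\to0$ in $L^1_{loc}(\R^3\times(-\infty,0))$. On the other hand, the lower bound on $\mathcal A$, together with (\ref{growth}) and (\ref{tail}), gives $K,\kappa>0$ such that for each $r>0$ and all large $n$
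\begin{equation}\label{lower}
\int_{B_{Kr}}(e_n+\rho|u_n|^2)(s)\ge\kappa r\qquad\text{for }-3r^2\le s\le-2r^2 .
\end{equation}
This is impossible if $\rho=0$.

So $\rho>0$. By Proposition~\ref{prop:weight} and its proof, locally $u_n$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, the functions $e_n,\nabla^2Q_n,p_n'$ are bounded in $L^2$, and $p_n''$ is bounded in $L^2_tL^{4/3}_x$. Along a subsequence $u_n\to U$ strongly in $L^3\cap L^2_tL^4_x$, locally. Also $J_n\to0$ and $\Sigma_n,\tau_n\rightharpoonup0$ in $L^2_{loc}$. In the limit, (\ref{corot}) and (\ref{local}) give the Navier--Stokes equations and the local energy inequality for $U$. Moreover
\begin{equation}\label{Ubounds}
\int_{B_R(x)}|U(s)|^2+\int_{-R^2}^0\int_{B_R(x)}|\nabla U|^2\le CR\qquad\text{for all }x,R\text{ and a.e. }s .
\end{equation}
Inequality (\ref{lower}) holds for $\rho|U|^2$ and almost every $s$, so $U$ is unbounded near $(0,0)$.

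It remains to identify the limit of $Q_n$. Since $\partial_tQ_n$ is bounded in $L^1_{loc}$, we may assume that $Q_n\to\bar Q(t)$ in $L^2_{loc}$, and then $\bar Q'=[\Omega(U),\bar Q]$. By (\ref{Ubounds}), smooth averages of $\Omega(U)$ over $B_R$ are $O(R^{-2})$. So $\bar Q$ is constant and commutes with $\Omega(U)$.

Suppose that $\bar Q\ne0$. The antisymmetric matrices commuting with $\bar Q$ span at most a line, so after a rotation $\operatorname{curl}U=(0,0,\omega)$. Then $\partial_3\omega=0$, so $U_3$ and $\partial_3U$ are harmonic, and they vanish by (\ref{Ubounds}). Thus $U$ is planar, and (\ref{Ubounds}) gives $U\in L^\infty_tL^2(\R^2)$ and $\nabla U\in L^2(\R^2\times(-\infty,0))$. But (\ref{lower}) and Ladyzhenskaya's inequality give
$$\kappa\le|s|^{1/2}\|U(s)\|_{L^4(\R^2)}^2\le C|s|^{1/2}\|\nabla U(s)\|_{L^2(\R^2)}\qquad\text{for a.e. }s<0 .$$
This is a contradiction, so $\bar Q=0$. $\Box$

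\section{Global regularity in $3$D, using the transport of the elastic energy}\label{sec:main}

We now drop the inertia and show that the Type I bound holds automatically. More precisely:

\begin{theorem}\label{th:main}
Let $\xi=0$, $\rho=0$ and $Q_0\in H^2(\T^3)$. Let $M\ge\max\{\|Q_0\|_{L^\infty},M_*\}$ and assume that
\begin{equation}\label{cond}
\nu\Gamma>\tfrac34M^2 .
\end{equation}
Then the regular solution of (\ref{system}) issued from $Q_0$ is global, smooth for $t>0$, and bounded in $H^2$ uniformly in time. Moreover
\begin{equation}\label{critical}
\sup_{t\ge0}\big\||\nabla Q(t)|^2\big\|_*\le C\big(1+\big\||\nabla Q_0|^2\big\|_*\big),
\end{equation}
where $C$ depends only on $M$ and on the coefficients.
\end{theorem}

\begin{remark}\label{rem:phys}\rm
Tensors with eigenvalues in $[-\frac13,\frac23]$ satisfy $|Q|^2\le\frac23$. So if $M_*^2\le\frac23$, the condition $\nu\Gamma>\frac12$ covers all physical data.

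In the nematic phase $M_*^2=\frac23s_+^2$, where $s_+$ is the equilibrium order parameter. Evaluating the dissipation on $Q=s_+(n\otimes n-\frac13Id)$ gives the Leslie viscosities $\gamma_1=2s_+^2/\Gamma$ and $\alpha_4=2\nu$. For $M=M_*$, condition (\ref{cond}) is therefore $\gamma_1<2\alpha_4$. The measured ratios $\gamma_1/\alpha_4$ of PAA, 5CB and MBBA are roughly between $1$ and $1.3$ \cite{Ste}. This comparison concerns the viscosities only, since these materials have $\xi\neq0$.
\end{remark}

The number $\frac34$ comes from the following inequality for the Stokes system. We put $w(x)=|x|^{-8/5}$. If $\nabla U\in L^2(w)$, the averages of $U$ over $B_r$ converge as $r\to0$ to a limit $U(0)$, and Hardy's inequality gives $\|(U-U(0))/|x|\|_{L^2(w)}\le C\|\nabla U\|_{L^2(w)}$.

\begin{lemma}\label{lem:stokes}
Let $\Sigma$ be a field of nonnegative symmetric matrices on $\R^3$ and let $e=\tr\Sigma$. Suppose that $\Sigma,\nabla U,P\in L^2(w)$ and that $-\nu\Delta U+\nabla P=-\dv\Sigma$, $\dv U=0$. Then
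\begin{equation}\label{key}
\int\Big(\frac e2\,(U-U(0))\cdot\nabla w-\Sigma:\nabla U\,w\Big)\,dx\le\frac3{4\nu}\int e^2w\,dx .
\end{equation}
\end{lemma}

Its proof is a computation with spherical harmonics, given in Appendix~\ref{app}.

\subsection{A Liouville theorem}

The next proposition excludes the limit that appears when (\ref{critical}) fails. In it $\phi=(1+|x|^2)^{-1}$.

\begin{proposition}\label{prop:liouville}
Let $\nu>\frac34M^2>0$. On $\R^3\times(-\infty,0)$ let $\Sigma\ge0$ be symmetric, let $e=\tr\Sigma$, and let $\Sigma,\nabla U,P\in L^2(I;L^2(\phi))$ for all bounded intervals $I$. Suppose that for all $x$, all $R\ge1$ and almost all $t$
\begin{equation}\label{hyp}
\int_{B_R(x)}e(t)\le CR,\qquad\int_{-R^2}^0\int_{B_R}e^2\le CR,\qquad\int_{B_1(x)}|U(t)|\le C .
\end{equation}
Suppose also that, in the sense of distributions,
\begin{gather}
-\nu\Delta U+\nabla P=-\dv\Sigma,\qquad\dv U=0,\label{limstokes}\\
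\tfrac12\partial_te+\tfrac12\dv(eU)+\Sigma:\nabla U+\frac{e^2}{M^2}\le0 .\label{limenergy}
\end{gather}
Then $e=0$.
\end{proposition}

\pf Let $\chi$ be a mollifier. Then $U*\chi$ is bounded and $\|U-U*\chi\|_{L^2(\phi)}\le C\|\nabla U\|_{L^2(\phi)}$. Hence $U/(1+|x|)\in L^1(I;L^1+L^\infty)$, and $U\in L^1(I;W^{1,1}_{loc})$ is divergence free. Under these conditions $U$ has a measure preserving flow, almost all of whose trajectories are absolutely continuous solutions of $X'=U(X,t)$ \cite[Section III]{DL}. We give $U(\cdot,t)$ its Lebesgue values.

By Fubini's theorem and the second bound in (\ref{hyp}), the function $(z,t)\mapsto\int e^2(x,t)w(x-z)\,dx$ is locally integrable. The flow preserves measure and its trajectories are continuous. We can therefore fix one trajectory $X$ along which
$$\Psi(t)=\int e^2(x,t)\,w(x-X(t))\,dx$$
is locally integrable on $(-\infty,0)$. Define also
$$\Phi(t)=\int e(x,t)\,w(x-X(t))\,dx .$$
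Splitting this integral at distance $R\ge1$ from $X(t)$ gives
\begin{equation}\label{interp}
\Phi\le C\big(R^{7/10}\Psi^{1/2}+R^{-3/5}\big).
\end{equation}

For almost every $t$, the fields $P$ and $\nabla U$ are the usual singular integrals of $\Sigma$, because $L^2(\phi)$ contains no nonzero harmonic function. So their squared norms in $L^2(w(\cdot-X))$ are at most $C\Psi$. By Hardy's inequality the same is true of $(U-X')/|x-X|$.

Take smooth compactly supported $w_h$ with $0\le w_h\le w$ and $|\nabla w_h|\le Cw/|x|$, such that $w_h=w$ for $h\le|x|\le1/h$. We test (\ref{limenergy}) with $w_h(x-X(t))$ times a nonnegative function of time. This is legitimate since $X\in W^{1,1}_{loc}$ and $e\in L^\infty_tL^1_{loc}$. The preceding bounds allow us to let $h\to0$ by dominated convergence. With $w$ centred at $X(t)$, Lemma~\ref{lem:stokes} gives
\begin{equation}\label{mono}
\frac12\Phi'\le\int\Big(\frac e2(U-X')\cdot\nabla w-\Sigma:\nabla U\,w\Big)-\frac\Psi{M^2}\le-\Big(\frac1{M^2}-\frac3{4\nu}\Big)\Psi .
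\end{equation}

Thus $\Phi$ is nonincreasing. Suppose that $\Phi(t_0)>0$. For a large fixed $R$, (\ref{interp}) gives $\Psi\ge\kappa\Phi^2$ on $(-\infty,t_0)$. Then $(1/\Phi)'\ge\kappa$ on this half-line, which is impossible for a positive function. Hence $\Phi=0$, and so $e=0$. $\Box$

\subsection{Proof of Theorem~\ref{th:main}}

We may assume $M>0$. It suffices to prove (\ref{critical}) on the interval of existence. Theorem~\ref{th:typeI} then shows that the solution is global. The uniform bound in $H^2$ will be obtained in Section~\ref{sec:full}, using only global existence.

\medskip
{\it Step 1. Rescaling by the turnover time}

\smallskip
Suppose that (\ref{critical}) fails for every $C$. Then there are solutions with $|Q|\le M$, and points $(x_n,r_n,t_n)$, such that
$$A_n:=\E(x_n,r_n,t_n)\ge n\Big(1+\sup_{x,r}\E(x,r,0)\Big),\qquad\E\le2A_n\ \text{ for }t\le t_n .$$
By (\ref{energy}), $r_nA_n\le\|\nabla Q(t_n)\|_{L^2}^2\le CA_n/n$, so $r_n\to0$. Let $\varepsilon=1/A_n$ and define
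$$(Q_n,u_n,p_n)(x,t)=(Q,\ \varepsilon r_nu,\ \varepsilon r_n^2p)(x_n+r_nx,\ t_n+\varepsilon r_n^2t),$$
$$\Sigma_{n,\alpha\beta}=\varepsilon\,\partial_\alpha Q_n:\partial_\beta Q_n,\qquad e_n=\tr\Sigma_n,\qquad J_{n,\alpha}=\varepsilon[Q_n,\partial_\alpha Q_n],\qquad\tau_n=\partial_\alpha J_{n,\alpha}.$$
The stress $\Pi_n=\nu\nabla u_n-p_nId-\Sigma_n+\tau_n$ is divergence free. For $R\le1/r_n$ put $E_n(x,R,t)=R\int e_n\phi_{x,R}$. Then $E_n\le2$ and $E_n(0,1,0)=1$. Proposition~\ref{prop:weight}, divided by $A_n^2$, becomes
\begin{equation}\label{scaled}
R^2\partial_tE_n+\kappa R^3\int\big(\varepsilon^2|\nabla^2Q_n|^2+e_n^2+|\nabla u_n|^2+\phi_{x,R}|u_n|^2+p_n^2\big)\phi_{x,R}\le CE_n .
\end{equation}
It is essential here that for $\rho=0$ the right side in that proposition is only quadratic.

At the initial time $E_n\le1/n$. So (\ref{scaled}) shows that the rescaled initial times tend to $-\infty$. It also shows that $E_n(0,1,t)\ge\kappa$ on $[-1,0]$. By (\ref{tail}) there is then a fixed $K$ with
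\begin{equation}\label{nontrivial}
\int_{-1}^0\int_{B_K}e_n\ge\kappa .
\end{equation}

Along a subsequence, $(\Sigma_n,u_n,\nabla u_n,p_n)$ converges weakly in $L^2_{loc}(\R^3\times(-\infty,0])$ to some $(\Sigma,U,\nabla U,P)$, with $\Sigma\ge0$. Since $|J_n|^2\le C\varepsilon e_n$, we have $J_n\to0$ in $L^2_{loc}$. Since $|\nabla J_n|\le C(e_n+\varepsilon|\nabla^2Q_n|)$, we have $\tau_n\rightharpoonup0$ there. This gives (\ref{limstokes}).

By (\ref{split}), $u_n=\mathcal K_n*\Sigma_n+u_n''$, where $|\mathcal K_n(z)|\le C|z|^{-2}$ and $\int|u_n''|^2\phi_{x,1}\le C\varepsilon$. Hence $\int_{B_1(x)}|u_n|\le C$. With (\ref{scaled}) and $E_n\le2$, this gives all the bounds required in Proposition~\ref{prop:liouville}.

\medskip
{\it Step 2. Strong convergence of the velocity}

\smallskip
Rescale (\ref{Sigma}). It expresses $\partial_t\Sigma_n$ as a sum of terms of the types
$$\dv(u_n\Sigma_n),\quad\varepsilon\Delta\Sigma_n,\quad\varepsilon^2\nabla^2Q_n\nabla^2Q_n,\quad\nabla u_n\Sigma_n,\quad\nabla(\Omega_nJ_n),\quad\Omega_n\nabla J_n,\quad O(e_n).$$
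By Step 1, $\partial_t\Sigma_n$ is therefore locally bounded in $L^1_tW^{-2,1}_x$.

Fix $R\ge1$ and a mollifier $\chi_h$ of width $h$, and put $v_n=\chi_h*(1_{B_R}\mathcal K_n)*\Sigma_n$. The sequence $v_n$ is locally bounded in $L^\infty\cap W^{1,1}$ of space-time, so it is precompact in $L^2_{loc}$. The part of $\mathcal K_n*\Sigma_n$ coming from $|z|>R$ is at most $C/R$ pointwise, since $E_n\le2$. Hence on any bounded cylinder
$$\|u_n-v_n\|_{L^2}\le C(h+R^{-1}+\sqrt\varepsilon).$$
As $h$ and $R$ are arbitrary, $u_n\to U$ strongly in $L^2_{loc}$.

\medskip
{\it Step 3. The limit of the energy identity}

\smallskip
We have $|\nabla^2Q|^2-\frac12\Delta e=|\Delta Q|^2-\partial_\alpha(\partial_\alpha Q:\Delta Q)$. So (\ref{local}) rescales to
\begin{multline*}
\tfrac12\partial_te_n+\tfrac12\dv(e_nu_n)+\varepsilon^2|\Delta Q_n|^2+\nu|\nabla u_n|^2\\
=\dv(\Pi_n^Tu_n)+\partial_\alpha\big(\varepsilon^2\partial_\alpha Q_n:\Delta Q_n-\Omega_n:J_{n,\alpha}\big)+O(\varepsilon e_n).
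\end{multline*}
The last two terms tend to zero in distributions, because $\varepsilon\nabla Q_n\to0$ and $J_n\to0$ in $L^2_{loc}$. By Step 2, $e_nu_n\rightharpoonup eU$ and $\Pi_n^Tu_n\rightharpoonup\Pi^TU$, where $\Pi=\nu\nabla U-P\,Id-\Sigma$. By (\ref{limstokes}),
$$\dv(\Pi^TU)=\nu|\nabla U|^2-\Sigma:\nabla U .$$
Any weak limit of the measures $|\nabla u_n|^2$ is at least $|\nabla U|^2$.

It remains to bound $\varepsilon^2|\Delta Q_n|^2$ from below. We have
$$-\varepsilon Q_n:\Delta Q_n=e_n-\tfrac\varepsilon2\Delta|Q_n|^2,$$
and $Q_n$ is bounded. The left side, which is bounded in $L^2_{loc}$, therefore converges weakly to $e$. Its square is at most $M^2\varepsilon^2|\Delta Q_n|^2$. So any weak limit of $\varepsilon^2|\Delta Q_n|^2$ is at least $e^2/M^2$.

This proves (\ref{limenergy}). Proposition~\ref{prop:liouville} now gives $e=0$, which contradicts (\ref{nontrivial}). $\Box$

\section{The full system with small inertia}\label{sec:full}

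In this section we restore the inertia and the flow alignment. The product $\nu\Gamma$, which measures the strength of the backflow, stays fixed.

\begin{theorem}\label{th:full}
Fix $a,b,c,L$, the product $\nu\Gamma$, and numbers $M\ge M_*$ and $N>0$, so that (\ref{cond}) holds. There is $\delta>0$ with the following property. If $\rho\Gamma^2L+|\xi|\le\delta$ and
$$\|Q_0\|_{L^\infty}\le M,\qquad\|Q_0\|_{H^2}^2+\frac\rho L\|\nabla u_0\|_{L^2}^2\le N,$$
then the regular solution of (\ref{system}) is global, and $\|Q\|_{H^2}^2+\frac\rho L\|\nabla u\|_{L^2}^2$ is bounded in time.
\end{theorem}

\pf Increasing $M$ slightly, and then $N$, we may assume $M>M_*$ and $N\ge K_0+1$. Let $\mathcal B$ be the set of states with $\|Q\|_{L^\infty}\le M$ and $y\le N$. By iteration it suffices to find $\delta$ and $N'$ such that every solution starting in $\mathcal B$ satisfies $y\le N'$ on $[0,2]$ and returns to $\mathcal B$ at some time in $[1,2]$.

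Suppose this fails for solutions $(Q_n,u_n)$ with $\rho_n,\xi_n\to0$ and $N'=n$. We may assume that $Q_n(0)\to Q_0$ uniformly and weakly in $H^2$. Let $Q$ be the global solution with $\rho=\xi=0$ issued from $Q_0$. Choose $N_1\ge N$ with $\|Q\|_{H^2}^2\le N_1$ on $[0,3]$. By (\ref{ode}) there is $h\in(0,1)$ such that, whenever $y_n(s)\le N_1+1$, the solution exists and $y_n\le N_1+2$ on $[s,s+h]$.

Suppose that $y_n\le N_1+2$ on $[0,T]$ for large $n$, where $h\le T\le3$. This is true for $T=h$. By (\ref{ode}), $Q_n$ is bounded in $L^2(0,T;H^3)$, $u_n$ in $L^2(0,T;H^2)$, and so $\partial_tQ_n$ in $L^2(0,T;H^1)$. Every limit point is a regular solution with $\rho=\xi=0$. By uniqueness, $Q_n\to Q$ uniformly and in $L^2(0,T;H^2)$. Hence $y_n\to\|Q\|_{H^2}^2$ in $L^1(0,T)$. For large $n$ there is thus $s\in(T-\frac h2,T)$ with $y_n(s)\le N_1+1$, and the bound extends to $[0,T+\frac h2]$.

After finitely many steps we reach $T\ge2$. By Proposition~\ref{prop:max}, for large $n$ we have $|Q_n|\le M$ on $[1,2]$ and $\int_1^2y_n\le K_0+1$. So the solution does return to $\mathcal B$, a contradiction. $\Box$

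\medskip
The case $\rho=\xi=0$ completes the proof of Theorem~\ref{th:main}. The number $\delta$ is obtained by compactness and is not explicit.

\appendix
\section{Proof of estimate (\ref{key})}\label{app}

Let $V=U-U(0)$, let $D$ be its symmetric gradient, and let $\Sigma^\circ$ be the traceless part of $\Sigma$. We write $x=r\omega$ with $|\omega|=1$. Since $\Sigma\ge0$, we have $|\Sigma^\circ|^2\le\frac23e^2$. As $\frac23+\frac56=\frac32$, it is enough to prove that
\begin{equation}\label{quadratic}
2\nu\int\Big(-\Sigma^\circ:D-\frac45\,e\,\frac{V\cdot\omega}r\Big)w\le\int\Big(|\Sigma^\circ|^2+\frac56e^2\Big)w .
\end{equation}

\smallskip
{\it Step 1. Separation of variables}

\smallskip
The fields $V$, $r\nabla V$, $rP$ and $r\Sigma$, multiplied by $r^{-3/10}$, belong to $L^2(\frac{dr}rd\omega)$. We take their Mellin transforms $\int_0^\infty(\cdot)\,r^{-s}\frac{dr}r$ on the line $s=\frac3{10}+it$, $t\in\R$. The equations are invariant under dilations. So for almost every $t$ the transforms define a homogeneous solution of $\dv(2\nu D-P\,Id-\Sigma)=0$, $\dv V=0$ in $\R^3\setminus\{0\}$, with $V$ of degree $s$ and $P,\Sigma$ of degree $s-1$. By Plancherel's theorem it suffices to prove (\ref{quadratic}) for such solutions, with integrals over $\mathbb S^2$ and real parts of Hermitian products.

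Let $V'$ be a smooth divergence free field, homogeneous of degree $-1-s$, with symmetric gradient $D'$. The vector field $(2\nu D-P\,Id-\Sigma)V'$ has degree $-2$, so its divergence has mean zero on the sphere. That is,
\begin{equation}\label{dual}
\int_{\mathbb S^2}(2\nu D-\Sigma^\circ):D'=0,
\end{equation}
with no complex conjugation.

Let $Y$ run over a real orthonormal basis of spherical harmonics, of degrees $\ell$. Put $\Lambda=\ell(\ell+1)$ and $z=s(s+1)$. A divergence free field of degree $s$ has no component with $\ell=0$. It is thus a sum of the poloidal and toroidal fields
$$\sqrt{2/\Lambda}\;r^s\big(\Lambda Y\omega+(s+2)\nabla_\omega Y\big),\qquad\sqrt{2/\Lambda}\;r^s\,\omega\times\nabla_\omega Y,\qquad\ell\ge1 .$$
Their symmetric gradients lie along the following tensor fields on the sphere. For the poloidal field these are $Y(3\omega\otimes\omega-Id)$, the symmetric product of $\omega$ and $\nabla_\omega Y$, and the traceless spherical Hessian of $Y$. For the toroidal field they are the symmetric product of $\omega$ and $\omega\times\nabla_\omega Y$, and the symmetric spherical gradient of $\omega\times\nabla_\omega Y$.

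All these tensor fields, for all $Y$, are mutually orthogonal in $L^2(\mathbb S^2)$. The last one in each list has squared norm $\Lambda(\Lambda-2)/2$, and is omitted when $\ell=1$. After normalizing them, the coordinates of the symmetric gradient are
$$\mathbf d(s)=\big(\sqrt{3\Lambda}\,s,\ \Lambda-2+z,\ \sqrt{\Lambda-2}\,(s+2)\big)\ \text{ (poloidal)},\qquad\mathbf d(s)=\big(s-1,\ \sqrt{\Lambda-2}\big)\ \text{ (toroidal)}.$$
The radial component of the field is $mr^sY$, where $m^2=2\Lambda$ in the poloidal case and $m=0$ in the toroidal case.

\medskip
{\it Step 2. Reduction to an algebraic inequality}

\smallskip
Fix one mode. Let $g$ be its coefficient in $2\nu V$, let $\boldsymbol\sigma$ be the corresponding coordinates of $\Sigma^\circ$, and let $e_Y$ be the coefficient of $Y$ in $e$. Put $\mathbf d=\mathbf d(s)$, $\mathbf d'=\mathbf d(-1-s)$ and $\mathcal N=\mathbf d\cdot\mathbf d'$, where the product is bilinear. By (\ref{dual}), $\boldsymbol\sigma\cdot\mathbf d'=g\mathcal N$. The Cauchy--Schwarz inequality gives
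$$|\boldsymbol\sigma|^2+\operatorname{Re}(g\,\bar{\boldsymbol\sigma}\cdot\mathbf d)=\big|\boldsymbol\sigma+\tfrac12g\mathbf d\big|^2-\tfrac14|g|^2|\mathbf d|^2\ge\frac{|g|^2}4\Big(\frac{9|\mathcal N|^2}{|\mathbf d'|^2}-|\mathbf d|^2\Big).$$
For a poloidal mode we also use $\frac45m|e_Y||g|\le\frac56|e_Y|^2+\frac{24}{125}m^2|g|^2$. Summing over the modes and using Bessel's inequality, we see that (\ref{quadratic}) follows from
\begin{equation}\label{alg}
9|\mathcal N|^2\ge|\mathbf d'|^2\big(|\mathbf d|^2+0.768\,m^2\big).
\end{equation}

\smallskip
{\it Step 3. Verification of (\ref{alg})}

\smallskip
Put $X=t^2$, so that $z=0.39-X+1.6\,it$. The decimals in the identities below are exact.

For toroidal modes $\mathcal N=\Lambda-z$, so $|\mathcal N|\ge X+\Lambda-0.39$. Then $|\mathbf d|^2=X+\Lambda-1.51\le|\mathcal N|$ and $|\mathbf d'|^2=X+\Lambda+3.29\le9|\mathcal N|$, which gives (\ref{alg}).

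For poloidal modes
$$\mathcal N=z^2-2(\Lambda+1)z+\Lambda(\Lambda-2)=\big(\ell(\ell-1)-z\big)\big((\ell+1)(\ell+2)-z\big).$$

If $\ell=1$, then $\mathcal N=s(s+1)(s-2)(s+3)$, $|\mathbf d|^2=|s|^2(6+|s+1|^2)$ and $|\mathbf d'|^2=|s+1|^2(6+|s|^2)$. Divided by $|s|^2|s+1|^2$, inequality (\ref{alg}) reads
$$9(X+2.89)(X+10.89)\ge(X+6.09)\Big(X+7.69+\frac{3.072}{X+0.09}\Big).$$
The left side is at least $9X^2+124X+283$. The right side is at most $(X+6.09)(X+42)\le X^2+49X+256$.

If $\ell\ge2$, then $\Lambda\ge6$. Put $Z=X^2+(2\Lambda+3.78)X\ge0$. Conjugating one factor of $\mathcal N$ and taking the real part of the product, we get
$$|\mathcal N|\ge Z+\Lambda^2-2.78\Lambda-0.6279 .$$
A direct computation gives
$$|\mathbf d|^2=Z+\Lambda^2+2.34\Lambda-7.9879,\qquad|\mathbf d'|^2=Z+\Lambda^2+2.34\Lambda+1.6121 .$$
Hence
$$3|\mathcal N|-|\mathbf d'|^2\ge2\Lambda^2-10.68\Lambda-3.4958,\qquad3|\mathcal N|-|\mathbf d|^2-1.536\Lambda\ge2\Lambda^2-12.216\Lambda+6.1042 .$$
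Both right sides exceed $4$ at $\Lambda=6$ and increase for $\Lambda\ge6$. So each factor on the right of (\ref{alg}) is at most $3|\mathcal N|$. This proves (\ref{alg}), and with it Lemma~\ref{lem:stokes}. $\Box$

\begin{thebibliography}{99}\small

\bibitem{ADL} H. Abels, G. Dolzmann, Y. Liu, Well-posedness of a fully coupled Navier--Stokes/Q-tensor system with inhomogeneous boundary data, {\it SIAM J. Math. Anal.} 46 (2014).

\bibitem{AB} D. Albritton, T. Barker, On local Type I singularities of the Navier--Stokes equations and Liouville theorems, {\it J. Math. Fluid Mech.} 21 (2019).

\bibitem{AD} D. Albritton, H. Dong, Regularity properties of passive scalars with rough divergence-free drifts, arXiv:2107.12511.

\bibitem{BE} A. N. Beris, B. J. Edwards, {\it Thermodynamics of Flowing Systems with Internal Microstructure}, Oxford University Press, 1994.

\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, {\it Comm. Pure Appl. Math.} 35 (1982).

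\bibitem{CRWX} C. Cavaterra, E. Rocca, H. Wu, X. Xu, Global strong solutions of the full Navier--Stokes and Q-tensor system for nematic liquid crystal flows in two dimensions, {\it SIAM J. Math. Anal.} 48 (2016).

\bibitem{Dai} M. Dai, Regularity problem for the nematic LCD system with Q-tensor in $\R^3$, arXiv:1608.07604.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, {\it Invent. Math.} 98 (1989).

\bibitem{DHW} H. Du, X. Hu, C. Wang, Suitable weak solutions for the co-rotational Beris--Edwards system in dimension three, {\it Arch. Ration. Mech. Anal.} 238 (2020).

\bibitem{GH} M. Giaquinta, S. Hildebrandt, A priori estimates for harmonic mappings, {\it J. Reine Angew. Math.} 336 (1982).

\bibitem{He} L. I. Hedberg, On certain convolution inequalities, {\it Proc. Amer. Math. Soc.} 36 (1972).

\bibitem{HD} J. Huang, S. Ding, Global well-posedness for the dynamical Q-tensor model of liquid crystals, arXiv:1405.1863.

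\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin, V. \v Sver\'ak, Liouville theorems for the Navier--Stokes equations and applications, {\it Acta Math.} 203 (2009).

\bibitem{Ko} A. Koshelev, {\it Regularity Problem for Quasilinear Elliptic and Parabolic Systems}, Lecture Notes in Math. 1614, Springer, 1995.

\bibitem{MS} M. Murata, Y. Shibata, Global well posedness for a Q-tensor model of nematic liquid crystals, arXiv:2109.11339.

\bibitem{NU} A. I. Nazarov, N. N. Ural'tseva, The Harnack inequality and related properties for solutions to elliptic and parabolic equations with divergence-free lower-order coefficients, arXiv:1011.1888.

\bibitem{PZ1} M. Paicu, A. Zarnescu, Energy dissipation and regularity for a coupled Navier--Stokes and Q-tensor system, {\it Arch. Ration. Mech. Anal.} 203 (2012).

\bibitem{PZ2} M. Paicu, A. Zarnescu, Global existence and regularity for the full coupled Navier--Stokes and Q-tensor system, {\it SIAM J. Math. Anal.} 43 (2011).

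\bibitem{St} E. M. Stein, {\it Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{Ste} I. W. Stewart, {\it The Static and Dynamic Continuum Theory of Liquid Crystals}, Taylor \& Francis, 2004.

\bibitem{Xiao} Y. Xiao, Global solution to the three-dimensional liquid crystal flows of Q-tensor model, arXiv:1601.07695.

\bibitem{Yang} F. Yang, Koch--Tataru theorem for 3D incompressible active nematic liquid crystals, arXiv:2604.04000.

\end{thebibliography}

\end{document}
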